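# Universal $R$-matrices for Quantum Poincaré Algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** A universal $R$-matrix is obtained in closed form for the time-like, space-like and null-plane $\kappa$-Poincaré algebras, in any dimension and signature. It is a product of three exponentials, the middle one being a Wigner rotation in momentum space. The construction is then extended to every Lie bialgebra structure on the Poincaré algebra in dimension $n\geq4$. Finally, every quantum Poincaré algebra in these dimensions is shown to have a universal $R$-matrix, and the quasitriangular ones are identified when the product is undeformed.

## 1 Introduction

Ballesteros, Herranz and Pereña [1] found a universal $R$-matrix for the null-plane deformation of the (3+1) Poincaré algebra, written as an ordered product of exponentials. Their result was later derived from a twist [2] and extended to any dimension and signature [3, 4]. Explicit twists were also found for most of the triangular cases in Zakrzewski's classification [5, 6]. All these deformations come from solutions of the classical Yang–Baxter equation. The aim of this paper is to remove that restriction.

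Much less is known about the modified equation, even for the $\kappa$-Poincaré algebra [7], outside the (2+1) case [8]. Young and Zegers computed an $R$-matrix to fifth order in $1/\kappa$ and asked for a geometrical construction giving exact results [9]. They then proved by cohomological methods that a cochain twist exists, treating $\kappa$-Poincaré in dimensions 3 and 4 [10]. The absence of a closed form is recorded in [11]. Enriquez and Halbout proved that every coboundary Lie bialgebra has a coboundary quantization, by means of a Drinfeld associator [12]. What is new in Sections 4 and 5 is therefore the explicit solution, which needs no such associator. Section 6 treats arbitrary quantizations.

Let $V$ be a real space of dimension $n\ge2$ with a scalar product of any signature. Put $\mathfrak h=so(V)$ and $M(x,y)v=(y\cdot v)x-(x\cdot v)y$. The Poincaré algebra is $\mathfrak g=\mathfrak h\ltimes V^*$. Its translation generators are the linear functions of a momentum $p\in V$, and $[X,f](p)=-df_p(Xp)$ for $X\in\mathfrak h$. We work in $U=U(\mathfrak g)[[z]]$, with completed tensor products and primitive coproduct $\Delta_0$. A subscript on $p$ or $M$ indicates the tensor factor.

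For $n\geq4$, Zakrzewski [5] proved that
$$H^1(\mathfrak g,\Lambda^2\mathfrak g)=0,\qquad(\Lambda^2\mathfrak g)^{\mathfrak g}=0,\qquad(\Lambda^3\mathfrak g)^{\mathfrak g}=\mathbb R\,\Omega, \tag{1.1}$$
where $\Omega=M_1(p_2,p_3)+M_2(p_3,p_1)+M_3(p_1,p_2)$. The Lie bialgebra structures on $\mathfrak g$ are thus given by the $r\in\Lambda^2\mathfrak g$ such that
$$[r_{12},r_{13}]+[r_{12},r_{23}]+[r_{13},r_{23}]=-t\,\Omega,\qquad t\in\mathbb R. \tag{1.2}$$
Throughout, we write $u=z^2t$ and $\ell_p^2=u\,p^2$.

Each $\tau\in V$ gives a solution $r_\tau=M_2(\tau,p_1)-M_1(\tau,p_2)$ with $t=\tau^2$. Its quantization is the $\kappa$-Poincaré algebra, with $z=-1/\kappa$, whose coproduct reads [4]
$$\begin{aligned}\Delta_\tau(P)&=P\otimes\Pi+1\otimes P+\tau\,(Y_\mu\otimes P^\mu),\\ \Delta_\tau(X)&=X\otimes1+1\otimes X+Y^\mu\otimes M(X\tau,e_\mu),\qquad X\in\mathfrak h.\end{aligned} \tag{1.3}$$
Here $(e_\mu)$ is a basis of $V$, and
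$$P=\frac{\sinh\ell_p}{\ell_p}\,p,\qquad\Pi=\cosh\ell_p-z\,\tau\cdot P,\qquad Y=\Pi^{-1}\Big(zP-\frac{\cosh\ell_p-1}{t}\,\tau\Big).$$
The generators $P$ obey the same commutation rules as $p$. The null-plane algebra is the case $\tau^2=0$.

By a *universal $R$-matrix* we mean a coboundary structure in Drinfeld's sense, that is, an element ${\cal R}\equiv1 \bmod z$ with
$${\cal R}\Delta{\cal R}^{-1}=\Delta^{\rm op},\qquad{\cal R}_{2,1}{\cal R}=1,\qquad{\cal R}_{1,2}{\cal R}_{12,3}={\cal R}_{2,3}{\cal R}_{1,23}, \tag{1.4}$$
where ${\cal R}_{12,3}=(\Delta\otimes{\rm id}){\cal R}$, and so on. The hexagon identities will hold with an explicit coassociator. We shall see that for $n\geq4$ it can be dispensed with only when $t=0$.

Our method is to relate every deformation to the non-associative addition of momenta of Snyder space [13], which is simple because it is Lorentz covariant. Several ingredients come from elsewhere:

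- the quasi-bialgebra of a transversal [14], and the role of the Wigner rotation in the addition of velocities [15];
- Rouvière's reduction of a symmetric space to its tangent space [16], which we make explicit in constant curvature;
- the description of $r$-matrices and fibre functors by a subalgebra with a 2-cocycle [17];
- Drinfeld's quantization of triangular $r$-matrices [18] and Fedosov's recursion [19].

A quantization of semidirect Lie bialgebras related to Section 5 appears in [20].

## 2 Coproducts from a curved momentum space

We follow the conventions of [21]. A quasi-bialgebra satisfies $({\rm id}\otimes\Delta)\Delta=\Phi\,(\Delta\otimes{\rm id})\Delta\,\Phi^{-1}$, the counit axioms, and the pentagon
$$\Phi_{1,2,34}\Phi_{12,3,4}=\Phi_{2,3,4}\Phi_{1,23,4}\Phi_{1,2,3}.$$
A twist $G$ acts by
$$\Delta^G=G\Delta G^{-1},\qquad\Phi^G=G_{2,3}G_{1,23}\,\Phi\,G_{12,3}^{-1}G_{1,2}^{-1},\qquad{\cal R}^G=G_{2,1}{\cal R}G^{-1}.$$
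An element ${\cal R}$ is a coboundary structure if $\Delta^{\cal R}=\Delta^{\rm op}$, $\Phi^{\cal R}=\Phi_{321}^{-1}$ and ${\cal R}_{2,1}{\cal R}=1$. This property is preserved by twisting, and for $\Phi=1$ it is (1.4). Antipodes exist automatically for formal deformations.

Let $\mathfrak d=\mathfrak h\oplus V$ act on $V\oplus\mathbb Ro$, with $Xo=0$ and with $p\in V$ acting by $\hat p\,o=p$ and $\hat p\,v=t(p\cdot v)o$. Then $[X,\hat p]=\widehat{Xp}$ and $[\hat p,\hat q]=tM(p,q)$. Put $e(p)=\exp(z\hat p)$.

Take a Lie algebra homomorphism $\mathfrak a\to\mathfrak d$ that is onto modulo $\mathfrak h$, and let $\mathfrak b$ be the preimage of $\mathfrak h$. The main example is $\mathfrak a=\mathfrak d$, $\mathfrak b=\mathfrak h$. Write $G(\mathfrak a)=\exp(z\,\mathfrak a\otimes{\cal O}[[z]])$, where ${\cal O}$ is a ring of polynomials in momenta and auxiliary variables.

For $k_1,\dots,k_N\in G(\mathfrak b)$ depending on $p_1,\dots,p_N$, define $\langle k\rangle=\langle k_1,\dots,k_N\rangle$ by expanding $k_1\otimes\dots\otimes k_N$ and placing all momenta on the right. This is an element of $U(\mathfrak b\ltimes V^*)^{\otimes N}[[z]]$. Put $kp=(k_1p_1,\dots,k_Np_N)$. Since $f(p)\Lambda=\Lambda f(\Lambda p)$ for constant $\Lambda\in G(\mathfrak b)$, we have
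$$f(p)\,\langle k\rangle=\langle k\rangle\,f(kp),\qquad\langle k\rangle\langle l\rangle=\langle k(lp)\,l(p)\rangle. \tag{2.1}$$
If $\xi(p)$ is constant along the curves $e^{\lambda\xi}p$, then $\langle e^{\lambda\xi}\rangle$ is a one-parameter group. In that case $\langle e^\xi\rangle$ is the ordinary exponential of $\xi$.

A *section* is an element $s(p)\in G(\mathfrak a)$ with $s(0)=1$ and $s(p)o=e(p)o$. Working order by order in $z$, every element of $G(\mathfrak a)$ factorizes uniquely as $s(p)\Lambda$ with $\Lambda\in G(\mathfrak b)$. We may therefore define $\Lambda^p$, $\oplus$ and $\psi$ by
$$\Lambda\,s(p)=s(\Lambda p)\,\Lambda^p,\qquad s(p)s(q)=s(p\oplus q)\,\psi(p,q).$$
Write $\psi_{ij}=\psi(p_i,p_j)$. Factorizing each of $\Lambda\Lambda's(p)$, $\Lambda s(p)s(q)$ and $s(p_1)s(p_2)s(p_3)$ in two ways gives
$$(\Lambda\Lambda')^p=\Lambda^{\Lambda'p}\Lambda'^{\,p},\qquad\Lambda(p\oplus q)=\Lambda p\oplus\Lambda^pq, \tag{2.2}$$
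$$\psi(\Lambda p,\Lambda^pq)(\Lambda^p)^q=\Lambda^{p\oplus q}\psi(p,q),\qquad p_1\oplus(p_2\oplus p_3)=(p_1\oplus p_2)\oplus\psi_{12}p_3, \tag{2.3}$$
$$\psi(p_1,p_2\oplus p_3)\,\psi_{23}=\psi(p_1\oplus p_2,\psi_{12}p_3)\,(\psi_{12})^{p_3}. \tag{2.4}$$
Now set
$$\Delta_sf=f(p_1\oplus p_2),\qquad\Delta_s\Lambda=\langle\Lambda,\Lambda^{p_1}\rangle,\qquad\Phi_s=\langle1,1,\psi_{12}^{-1}\rangle. \tag{2.5}$$
Infinitesimally, $\Delta_sX=X\otimes1+\theta_X(p_1)$, where $\theta_X(p)\in\mathfrak b$ is the derivative of $\Lambda^p$ and sits in the second factor.

By (2.1) and (2.2), $\Delta_s$ is an algebra homomorphism. Applied to the $i$-th factor of a bracket, it replaces $p_i$ by $p_i\oplus p_{i+1}$ and the entry $k_i$ by the pair $k_i,(k_i)^{p_i}$. Hence the two equations (2.3) are quasi-coassociativity on $\Lambda$ and on $f$. The inverses of the two sides of the pentagon are brackets $\langle1,1,\psi_{12},\,\cdot\,\rangle$ whose last entries are the two sides of (2.4). The counit axioms follow from $s(0)=1$. So (2.5) is a quasi-bialgebra.

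For $\mathfrak a=\mathfrak d$ and $s=e$ we have $\Lambda^p=\Lambda$, and we write $\boxplus$ and $w$ for $\oplus$ and $\psi$. This is the *Snyder quasi-bialgebra* $(U,\Delta_e,\Phi_e)$.

Any other section in $G(\mathfrak d)$ has the form $s(p)=e(p)k(p)$ with $k(p)\in G(\mathfrak h)$. With $k_i=k(p_i)$,
$$\Lambda^p=k(\Lambda p)^{-1}\Lambda k(p),\qquad p_1\oplus p_2=p_1\boxplus k_1p_2,\qquad k(p_1\oplus p_2)\psi_{12}=w(p_1,k_1p_2)k_1k_2.$$
Put $T=\langle1,k(p_1)^{-1}\rangle$. By (2.1), the first two relations say that $\Delta_s=T\Delta_eT^{-1}$. The third says that $T_{12,3}^{-1}T_{1,2}^{-1}\Phi_s^{-1}=\Phi_e^{-1}T_{1,23}^{-1}T_{2,3}^{-1}$. Hence
$$(\Delta_s,\Phi_s)=(\Delta_e,\Phi_e)^T. \tag{2.6}$$

## 3 Twist for the Snyder coproduct

Write ${\rm Cay}(X)=(1+X)(1-X)^{-1}$ and $\Gamma(x,y)={\rm Cay}\big(M(x,y)/(1+x\cdot y)\big)$. Then $\Gamma(y,x)=\Gamma(x,y)^{-1}$, and
$$L(x,y):=\log\Gamma(x,y)=\frac2\rho\arctan\Big(\frac{\rho}{1+x\cdot y}\Big)M(x,y),\qquad\rho^2=x^2y^2-(x\cdot y)^2. \tag{3.1}$$
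Since $\hat p^3=tp^2\hat p$, we also have
$$e(p)={\rm Cay}(\hat v),\qquad v=v(p)=z\,\frac{\tanh(\ell_p/2)}{\ell_p}\,p. \tag{3.2}$$

The identities of this section are between series whose coefficients are polynomial in $t$ and in the vectors involved. It is enough to prove them for Euclidean $V$ and one sign of $t$, because all signatures have the same complexification.

Rodrigues' rule for composing rotations in three dimensions is
$${\rm Cay}(X){\rm Cay}(X')={\rm Cay}\Big(\frac{X+X'+[X,X']}{1+\frac12{\rm tr}\,XX'}\Big).$$
For $v,v'$ in a plane and $W\in\mathfrak h$ a rotation generator of that plane, it gives
$${\rm Cay}(\hat v){\rm Cay}(\hat v')={\rm Cay}\Big(\frac{\hat v+\hat v'+tM(v,v')}{1+t\,v\cdot v'}\Big),\qquad{\rm Cay}(\hat v){\rm Cay}(W)={\rm Cay}\big(\hat v-\widehat{Wv}+W\big). \tag{3.3}$$
Comparing these two formulas, we find the Wigner rotation
$$w(p,q)=\Gamma\big(t\,v(p),v(q)\big)=w(q,p)^{-1}. \tag{3.4}$$

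We next compare a curved triangle with the flat triangle having the same sides. Define
$$E_\pm=2\,\frac{\cosh(\ell_x\pm\ell_y)-\cosh\ell_{x-y}}{(\ell_x\pm\ell_y)^2-\ell_{x-y}^2},\qquad\nu=\frac1{\ell_x\ell_y}\,\frac{\sqrt{E_+}-\sqrt{E_-}}{\sqrt{E_+}+\sqrt{E_-}},\qquad D(x,y)=\Gamma(u\nu x,y). \tag{3.5}$$
The last quotient in $\nu$ is odd in $\ell_x$ and in $\ell_y$, and even in $\ell_{x-y}$. So $\nu=\frac1{12}+\dots$ is a power series in $ux^2$, $uy^2$ and $u\,x\cdot y$. Clearly $D(y,x)=D(x,y)^{-1}$ and $D(-x,-y)=D(x,y)$.

Take $V$ Euclidean, $t>0$ and $z>0$ small. Let $\gamma_0$ be the angle between $x$ and $y$. Let $\gamma$ be the corresponding angle of the hyperbolic triangle with sides $\ell_x,\ell_y,\ell_{x-y}$. The two cosine laws give $\tan^2(\gamma/2)=(E_-/E_+)\tan^2(\gamma_0/2)$, and hence
$$\tan\frac{\gamma_0-\gamma}2=\frac{\nu\ell_x\ell_y\sin\gamma_0}{1+\nu\ell_x\ell_y\cos\gamma_0}.$$
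By (3.1), $D(x,y)$ is therefore the rotation that turns $y$ towards $x$ until their angle is $\gamma$.

Put $m=p+q$, $A=D(m,p)$ and $B=D(m,p)D(-p,q)$. We claim that
$$e(Ap)\,e(Bq)=e(m)\,D(m,q)B^{-1}. \tag{3.6}$$
The orbit of $o$ is a hyperbolic space, in which $e(p)$ is the translation by $\ell_p$ in the direction $p$. Consider the triangle with vertices $o$, $e(Ap)o$ and $e(Ap)e(Bq)o$. Two of its sides are $\ell_p$ and $\ell_q$, and they enclose the angle between $-p$ and $D(-p,q)q$. It is thus congruent to the hyperbolic triangle with sides $\ell_p,\ell_q,\ell_m$.

Its angle at $o$ is then the angle between $Ap$ and $m$, with the same orientation, so its third vertex is $e(m)o$. Hence $e(Ap)e(Bq)=e(m)w$ for a rotation $w$ of the plane of $p$ and $q$. The angle at the third vertex is the one between $m$ and $wBq$. This forces $wB=D(m,q)$, which proves (3.6).

Now define
$$F_0=\big\langle D(p_1+p_2,p_1),\;D(p_1+p_2,p_1)\,D(-p_1,p_2)\big\rangle. \tag{3.7}$$
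Its entries are Lorentz covariant, so it commutes with $\Delta_0\Lambda=\Delta_e\Lambda$. By (3.6), $Ap\boxplus Bq=p+q$. Therefore
$$\Delta_e=F_0\,\Delta_0\,F_0^{-1}. \tag{3.8}$$
Equation (3.6) also gives $w(Ap,Bq)B=D(m,q)$ and $w(Ap,Bq)A=D(m,q)D(-q,p)$. These are the entries of the flip of $F_0$. With $w_{ij}=w(p_i,p_j)$, we obtain
$${\cal R}_e:=(F_0)_{2,1}F_0^{-1}=\langle w_{12},w_{12}\rangle. \tag{3.9}$$

*The element ${\cal R}_e$ is a coboundary structure on the Snyder quasi-bialgebra.* Only the condition on $\Phi_e$ remains to be checked. Put $w'=w(p_1,p_2\boxplus p_3)$ and $W=w'w_{23}$. By (2.4), $W=w(p_1\boxplus p_2,w_{12}p_3)w_{12}$. Using (2.1) and the covariance of $w$,
$$({\cal R}_e)_{2,3}({\cal R}_e)_{1,23}=\langle w',W,W\rangle,\qquad({\cal R}_e)_{1,2}({\cal R}_e)_{12,3}\,\Phi_e^{-1}=\langle W,W,W\rangle.$$
Multiplying the second bracket on the left by $(\Phi_e)_{321}^{-1}=\langle w_{23}^{-1},1,1\rangle$ gives the first, as required.

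The objects $\Delta_e$, $\Phi_e$, ${\cal R}_e$ and $F_0$ are power series in $u$ alone, and are trivial at $u=0$. We may thus substitute for $u$ any element of $z\mathbb R[[z]]$.

## 4 Universal $R$-matrix for $\kappa$-Poincaré

Let $t=\tau^2$ and $\sigma(x)=\hat x+M(\tau,x)$. Then
$$[\sigma(x),\sigma(x')]=(\tau\cdot x)\sigma(x')-(\tau\cdot x')\sigma(x),\qquad\sigma(x)^3=(\tau\cdot x)^2\sigma(x).$$
Choose $k(p)=\Gamma(-v,\tau)$. The second formula in (3.3) gives
$$s(p)=e(p)k(p)={\rm Cay}(\sigma(x)),\qquad x=\frac{v-v^2\tau}{1-\tau\cdot v}.$$
So $s(p)$ lies in the group of the subalgebra $\sigma(V)$, which is complementary to $\mathfrak h$. It follows that $\psi=1$ and $\Phi_s=1$.

To identify $\Delta_s$, put $\iota(y)=y+(\tau\cdot y)o$ for $y\in V$. Then $\sigma(x)\iota(y)=(x\cdot y)\iota(\tau)$, and substitution gives $2x/(1-\tau\cdot x)=Y$. Hence
$$s(p)\,o=z\,\iota(P)+\Pi\,o,\qquad s(p)\,\iota(y)=\iota(y)+(Y\cdot y)\,\iota(\tau).$$
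The $V$-component of $s(p_1)s(p_2)o$ now gives the first line of (1.3). Since $s^{-1}Xs-\theta_X\in\sigma(V)$, the operators $Xs$ and $s\theta_X$ agree on $\iota(V)$ modulo $\iota(\tau)$. This linear condition has the unique solution $\theta_X=X+M(X\tau,Y)$, which is the second line. Thus $\Delta_s=\Delta_\tau$.

By (2.6) and (3.8), $\Delta_\tau$ is the twist of $\Delta_0$ by $F=TF_0$, and
$$F_{2,1}F^{-1}=T_{2,1}{\cal R}_eT^{-1}=\langle k(p_2)^{-1},1\rangle\,\langle w_{12},w_{12}\rangle\,\langle1,k(p_1)\rangle.$$
Each of the three exponents is constant along its own flow, so these brackets are ordinary exponentials. We have proved the following.

**(A)** *For every $n\ge2$, every signature and every $\tau$, the element*
$$\boxed{\;{\cal R}_\tau=\exp\{-L_1(-v_2,\tau)\}\;\exp\{(L_1+L_2)(\tau^2v_1,v_2)\}\;\exp\{L_2(-v_1,\tau)\}\;} \tag{4.1}$$
*is a universal $R$-matrix for the $\kappa$-Poincaré algebra (1.3). Here $v_i=v(p_i)$ is given by (3.2), and $L_i$ is (3.1) with $M$ in the $i$-th factor. Moreover $\Delta_\tau=F\Delta_0F^{-1}$ with $F=TF_0$. Consequently ${\cal R}_\tau$ and $\Phi=F_{2,3}F_{1,23}F_{12,3}^{-1}F_{1,2}^{-1}$, computed with $\Delta_0$, form a triangular quasi-Hopf structure.*

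For $\tau^2=0$ the middle factor disappears, and
$$L(-v,\tau)=-\frac{\log(1-z\,\tau\cdot p)}{\tau\cdot p}\,M(\tau,p).$$
We shall see in Section 6 that (4.1) is then the $R$-matrix of [1].

There is no conflict with the no-go theorem of [11]. That theorem asks for a twist of the coproduct in which $P$ is primitive, whereas $\Delta_0$ makes $p$ primitive.

As a check, take $\tau$ time-like and $\kappa=1$, and use the basis of [9], with energies $E_1,E_2$ and boosts $N_k$. The part of $\log{\cal R}_\tau$ linear in the spatial momenta is $N_k\wedge P_k$ multiplied by
$$\frac{1}{\sqrt{\sinh E_1\sinh E_2}}\arccos\frac{\cosh\frac12(E_1-E_2)}{\cosh\frac12(E_1+E_2)}=1-\frac{3E_1^2+2E_1E_2+3E_2^2}{24}+\dots$$
This agrees with the corresponding terms of third and fifth order in [9].

## 5 Universal $R$-matrix for an arbitrary classical $r$-matrix

Let $r$ be any solution of (1.2). Regard it as a bilinear form on $\mathfrak g^*=V\oplus\mathfrak h^*$, and as the map $\xi\mapsto(\xi\otimes{\rm id})r$. Let $b(p)$ be the $\mathfrak h$-component of $r(p)$, and let $c$ be the component of $r$ in $\Lambda^2\mathfrak h$.

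The Lie algebra $\mathfrak d\ltimes\mathfrak d^*=\mathfrak g\oplus\mathfrak g^*$ has a canonical invariant pairing $(\ |\ )$, for which $\mathfrak g$ and $\mathfrak g^*$ are isotropic. It is $\mathbb Z_2$-graded, with even part $\mathfrak g$ and odd part $\mathfrak g^*$. For $\xi_i\in\mathfrak g^*$ we therefore have
$$\big([\xi_1+r\xi_1,\xi_2+r\xi_2]\,\big|\,\xi_3+r\xi_3\big)=t\,\Omega(\xi_1,\xi_2,\xi_3)+\sum_{\rm cyclic}\big([r\xi_1,r\xi_2]\,\big|\,\xi_3\big),$$
and this vanishes by (1.2). So the graph of $r$ is a Lagrangian subalgebra.

Its projection $\mathfrak l$ to $\mathfrak d$ is a subalgebra. For $x+\alpha$ in the graph and $x'\in\mathfrak l$, put $\omega(x,x')=\alpha(x')$. Isotropy makes $\omega$ well defined and skew, and the vanishing above makes it a 2-cocycle. Explicitly, with $\sigma(p)=\hat p+b(p)$ and $\mathfrak f=c(\mathfrak h^*)$,
$$\mathfrak l=\sigma(V)\oplus\mathfrak f,\qquad\omega\big(\sigma p+c\eta,\;\sigma p'+c\eta'\big)=r(p,p')-r(\eta,\eta'). \tag{5.1}$$
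Choose a basis $x_i$ of $\mathfrak f=\mathfrak l\cap\mathfrak h$, with $[x_i,x_j]=f_{ij}^kx_k$ and $c=c^{ij}x_i\otimes x_j$. By (5.1), the matrix $\omega_{ij}=\omega(x_i,x_j)$ is inverse to $c^{ij}$.

We apply Section 2 to the central extension $\mathfrak a=\mathfrak l\oplus\mathbb RC$, with bracket $[x,x']+\omega(x,x')C$. Then $\mathfrak b=\mathfrak f\oplus\mathbb RC$. As a section we take $\tilde s(p)=\exp(z\sigma(x))$, where $x=p+O(z)$ is determined by $\tilde s(p)o=e(p)o$. Its image in $G(\mathfrak d)$ is a section $s=ek$, with $k=1+zb(p)+O(z^2)$.

Two expansions will be needed, both consequences of (5.1):

- $\tilde\psi=\exp(z^2\chi)$, where the central component of $\chi$ is $\frac12r(p_1,p_2)\,C+O(z)$;
- $\tilde\theta_{x_i}(p)=x_i+z\big([x_i,\sigma p]-\sigma(x_ip)\big)+O(z^2)$, and the term of order $z$ has no central component.

Consider the algebra generated over $\mathbb R[z]$ by $y_i$, with relations
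$$[y_i,y_j]=z(\omega_{ij}+f_{ij}^ky_k).$$
Symmetrization identifies it with $\mathbb R[y,z]$. Assign $\deg y_i=1$ and $\deg z=2$. The product $*$ does not lower degrees, so it extends to ${\cal B}=\mathbb R[[y,z]]$. It satisfies
$$[y_i,g]=z(\omega_{ij}+f_{ij}^ky_k)\partial_jg,\qquad g*g'=gg'+\tfrac z2(\omega_{ij}+f_{ij}^ky_k)\partial_ig\,\partial_jg'+O(z^2). \tag{5.2}$$
In particular, only series independent of $y$ commute with all the $y_i$.

The last tensor factors of $\Delta_{\tilde s}(z\mathfrak b)$ and of $\Phi_{\tilde s}$ lie in the $z$-adic completion of the $\mathbb R[z]$-algebra generated by $z\mathfrak b$. This completion embeds in $U(\mathfrak b)[[z]]$ by the Poincaré–Birkhoff–Witt theorem. Map it to ${\cal B}$ by $zx_i\mapsto y_i$ and $zC\mapsto1$, and map the other factors to $U$ by $C\mapsto0$.

In this way $\Delta_{\tilde s}$ yields a homomorphism $\beta:{\cal B}\to U\otimes{\cal B}$, and $\Phi_{\tilde s}$ yields an element $\Psi\in U\otimes U\otimes{\cal B}$. The quasi-bialgebra axioms become
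$$({\rm id}\otimes\beta)\beta=\Psi\,(\Delta_s\otimes{\rm id})\beta\,\Psi^{-1},\qquad({\rm id}\otimes{\rm id}\otimes\beta)(\Psi)\,\Psi_{12,3}=\Psi_{2,3}\Psi_{1,23}\Phi_s, \tag{5.3}$$
where subscripts now refer only to the factors $U$. The two expansions give
$$\beta(y_i)=y_i+zZ_i,\qquad Z_i|_{y=z=0}=x_i\otimes1,\qquad\Psi|_{y=0}=1-\tfrac z2r(p_1,p_2)+O(z^2),$$
and $\Psi\equiv1\bmod z$.

We now show that $\beta$ is inner. On $U\otimes{\cal B}=U(\mathfrak g)[[y,z]]$ define
$$\nabla_iK=z^{-1}\big(\beta(y_i)*K-K*y_i\big)=\omega_{ij}\partial_jK+{\cal L}_iK,\qquad{\cal L}_iK=f_{ij}^ky_k\partial_jK+Z_i*K.$$
The operators ${\cal L}_i$ do not lower degrees. Since $\beta$ is a homomorphism, $[\nabla_i,\nabla_j]=f_{ij}^k\nabla_k$.

Suppose that all $\nabla_iK$ have degree at least $N$, with terms $g_i$ in degree $N$. The commutation rule, read in degree $N-1$, gives $\omega_{il}\partial_lg_j=\omega_{jl}\partial_lg_i$. So $g_i=\omega_{il}\partial_lg$ for some $g$ of degree $N+1$ vanishing at $y=0$, and replacing $K$ by $K-g$ increases $N$. Starting from $K=1$, we obtain a solution of $\nabla_iK=0$ with $K|_{y=0}=1$.

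Contract this equation with $y_jc^{ji}$, using the commutative product, and let ${\cal E}=y_j\partial_j$. Iteration gives
$$K=\sum_{N\geq0}\big(-{\cal E}^{-1}y_jc^{ji}{\cal L}_i\big)^N\,1,\qquad\beta(g)=KgK^{-1}\quad(g\in{\cal B}). \tag{5.4}$$

By the first equation in (5.3), the element
$$J=K_1^{-1}K_2^{-1}\,\Psi\,K_{12} \tag{5.5}$$
commutes with ${\cal B}$. It therefore belongs to $U\otimes U$. Likewise $(\epsilon\otimes{\rm id})K$ commutes with ${\cal B}$, so it equals $1$, and $J$ satisfies the counit conditions.

Substitute $\Psi=K_2K_1JK_{12}^{-1}$ in the second equation of (5.3). Its two sides become
$$K_3K_2K_1\,J_{1,2}J_{12,3}\,K_{(12)3}^{-1}\qquad\text{and}\qquad K_3K_2K_1\,J_{2,3}J_{1,23}\Phi_s\,K_{(12)3}^{-1}.$$
Hence $\Phi_s^{\,J}=1$.

It remains to find the classical limit. At $y=z=0$, the equation $\nabla_iK=0$ gives $\partial_iK=-c^{ij}x_j$. By (5.2), $(K_2*K_1)|_{y=0}=1+\frac z2c+O(z^2)$. Evaluating $K_2K_1J=\Psi K_{12}$ at $y=0$, we find
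$$J=1-\tfrac z2\big(c+r(p_1,p_2)\big)+O(z^2).$$
The mixed component of $r$ is supplied by $T_{2,1}T^{-1}$, while ${\cal R}_e=1+O(z^2)$. Combining this with (2.6), (3.8) and (3.9), we conclude:

**(B)** *Let $r$ solve (1.2); for $n\geq4$ this covers every Lie bialgebra structure on $\mathfrak g$. Put $F=JTF_0$. Then $\Delta_r=F\Delta_0F^{-1}$ is coassociative, and*
$${\cal R}_r=F_{2,1}F^{-1}=J_{2,1}\,T_{2,1}\,\langle w_{12},w_{12}\rangle\,T^{-1}J^{-1}=1+zr+O(z^2) \tag{5.6}$$
*is a universal $R$-matrix for it. Together with the coassociator of $F$, it is a triangular quasi-Hopf structure. If $t=0$, then $F$ is a 2-cocycle and ${\cal R}_r$ solves the quantum Yang–Baxter equation.*

When $c=0$ the series (5.4) is absent. Then $K=1$ and $J$ is the exponential of a function of $p_1,p_2$. So (5.6) is a product of five exponentials, whose exponents are obtained by factorizing finite matrices. This includes all solutions with $c=0$ and $t\neq0$, which [5] leaves unclassified.

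In (3+1) dimensions the case $c\neq0$ can also be closed. There are six normal forms [5], and Tolstoy [6] gave twists for the first five, leaving the sixth open. It is
$$r=r_\tau+(H+\lambda P_2)\wedge X_+,$$
where $\tau$ lies along the second spatial axis and $P_2$ is the momentum along that axis. The Lorentz generators $H$ and $X_+$ annihilate this axis, and $[H,X_+]=X_+$.

By (1.3), $H$ and $X_+$ are primitive for $\Delta_\tau$. So is $\log\Pi$, since $\Pi$ is group-like [4], and it commutes with both. Let $Q=P_2+O(z)$ be the appropriate multiple of $z^{-1}\log\Pi$, with $Q=P_2$ if $\tau=0$. The Jordanian twist [3]
$$G=\exp\{(H+\lambda Q)\otimes\log(1-zX_+)\}$$
is then a 2-cocycle for $\Delta_\tau$, and $G_{2,1}{\cal R}_\tau G^{-1}$ quantizes $r$.

*Therefore every Lie bialgebra structure on the (3+1) Poincaré algebra has a quantization whose universal $R$-matrix is a finite product of exponentials.* For $n>4$ and $c\neq0$ we have only the series (5.4).

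## 6 General quantum Poincaré algebras

Let $n\geq4$. We finally consider arbitrary Hopf algebra deformations of $U(\mathfrak g)$ over $\mathbb R[[z]]$. The argument is Drinfeld's [21], with (1.1) in place of Whitehead's lemma.

Let $I$ be the augmentation ideal of $U(\mathfrak g)$. The complex $I^{\otimes\bullet}$, with the cobar differential $d$ of $\Delta_0$, has cohomology $\Lambda^\bullet\mathfrak g$, and the class of a cocycle is its antisymmetrization [21]. Symmetrization identifies this complex with the corresponding one for $S(\mathfrak g)$, on which $GL(\mathfrak g)$ acts completely reducibly. Hence there are a $\mathfrak g$-equivariant projection $\pi$ onto $\Lambda^\bullet\mathfrak g$ and a $\mathfrak g$-equivariant map $h$ with ${\rm id}=\pi+dh+hd$.

Suppose that two quasi-bialgebra structures on the same algebra deform $(\Delta_0,1)$ and agree modulo $z^j$. Let $\delta$ and $\varphi$ be the differences of their coproducts and of their coassociators at order $z^j$. Subtracting the axioms shows that $\delta|_{\mathfrak g}$ is a 1-cocycle, that $d\delta(x)=-x\cdot\varphi$, and that $d\varphi=0$. By (1.1), $\pi\delta$ is a coboundary, so
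$$\delta(x)=x\cdot f+d\big(h\delta(x)\big)\qquad\text{for some }f\in I\otimes I. \tag{6.1}$$
A twist by $1+z^jg$ adds $-x\cdot g$ to the coproduct of $x$, and $dg$ to the coassociator, at order $z^j$.

First compare $(\Delta,\Phi)$ with $(\Delta^{\rm op},\Phi_{321}^{-1})$. Here $\delta$ is skew and $d(h\delta)$ is symmetric, so $\delta(x)=x\cdot f$ with $f$ skew. The twist $1+z^jf/2$ removes $\delta$. Then $\varphi$ is invariant and $\varphi_{321}=\varphi$, so $\varphi=dg$ with $g$ invariant. Since $(dg)_{321}=-d(g_{2,1})$, we may take $g$ skew, and the twist $1-z^jg/2$ removes $\varphi$.

By induction on $j$, any deformation is twisted to one for which $1$ is a coboundary structure. Twisting back gives a universal $R$-matrix.

Next assume that the algebra is $U$ itself, as for all the deformations above. Let $(\Delta_0,\Phi_u)$ be the twist of the Snyder quasi-bialgebra by $F_0^{-1}$. By (3.4), $\Phi_e=1-\frac u2M_3(p_1,p_2)+O(u^2)$. Since twisting only adds a coboundary at first order,
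$$\Phi_u=1+u\varphi_1+O(u^2),\qquad{\rm Alt}\,\varphi_1=-\Omega/6. \tag{6.2}$$

Compare $(\Delta,\Phi)$ with $(\Delta_0,\Phi_u)$, starting from $u=0$. The cocycle $h\delta$ extends to a derivation ${\cal D}$ of $U(\mathfrak g)$. The automorphism $\exp(-z^j{\cal D})$ removes the second term of (6.1), and a twist removes the first. The remaining $\varphi$ is an invariant cocycle.

By (1.1) and (6.2), adding a multiple of $z^j$ to $u$ makes $\varphi$ the coboundary of an invariant element, which a further twist removes. In the limit, the deformation is isomorphic to a twist of $(U,\Delta_0,\Phi_u)$ for some $u\in z\mathbb R[[z]]$.

It remains to find the quasitriangular structures ${\cal R}\equiv1\bmod z$ on $(U,\Delta_0,\Phi_u)$. Note first that $(\mathfrak g\otimes\mathfrak g)^{\mathfrak g}=\mathbb R\,p_1\cdot p_2$. Indeed, translation invariance excludes a component in $\mathfrak h\otimes\mathfrak h$, and $V^*\otimes\mathfrak h$ has no Lorentz invariants for $n\geq4$.

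Let $u=u_kz^k+\dots$ with $u_k\neq0$, and let $k=\infty$ if $u=0$. Suppose that ${\cal R}\equiv e^{\lambda p_1\cdot p_2}+z^j\varrho \bmod z^{j+1}$ with $\lambda\in z\mathbb R[z]$. If $j<k$, the hexagons make $\varrho$ primitive in both factors. It is also invariant, so it can be absorbed into $\lambda$.

At $j=k$, the hexagon ${\cal R}_{12,3}=\Phi_{312}{\cal R}_{1,3}\Phi_{132}^{-1}{\cal R}_{2,3}\Phi$ gives
$$\varrho_{12,3}-\varrho_{1,3}-\varrho_{2,3}=u_k\big((\varphi_1)_{312}-(\varphi_1)_{132}+\varphi_1\big).$$
The left side is symmetric in the first two factors, whereas the right side has antisymmetrization $-u_k\Omega/2\neq0$. So no quasitriangular structure exists if $u\neq0$. If $u=0$, they are the elements $e^{\lambda p_1\cdot p_2}$, and only $\lambda=0$ is triangular. We have thus shown:

**(C)** *For $n\geq4$, every Hopf algebra deformation of $U(\mathfrak g)$ has a universal $R$-matrix in the sense of (1.4). If its product is undeformed, it is isomorphic to a twist of the Snyder quasi-bialgebra for some $u\in z\mathbb R[[z]]$, and hence has a triangular quasi-Hopf structure. In that case it is a quasitriangular Hopf algebra, with ${\cal R}\equiv1\bmod z$, if and only if $u=0$, and its triangular structure is then unique.*

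For the deformations in (A) and (B) we have $u=z^2t$. So for $n\geq4$ and $t\neq0$, no other choice of $R$-matrix can remove the coassociator. At the other extreme, the $R$-matrix of [1] is triangular, as its factorized form shows. Under the known identification of the null-plane algebra with (1.3) (see [4]), it therefore coincides with (4.1) at $\tau^2=0$.
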